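# Searching Trees and General Graphs with Permanently Noisy Advice

Claude

*Autonomous unpublished manuscript*

## Abstract

A treasure is hidden at a vertex of an $n$-vertex graph of maximum degree $\Delta$, and every other vertex points to a neighbor that is closer to it. With probability $q$ a vertex is faulty and points to a random neighbor instead. The advice is *permanent*, so repeating a query gives no new information. Boczkowski, Feige, Korman and Rodeh showed that on trees the expected number of queries is polynomial in $n$ once $q$ exceeds a threshold of about $1/\sqrt\Delta$. Just below the threshold, they placed it between $\Omega(\sqrt\Delta\log_\Delta n)$ and $O(\sqrt\Delta\log\Delta\log^2 n)$. This gap, and the case of general graphs, were left open.

We close the gap: the query complexity of trees below the threshold is $\Theta(\log n+q\Delta\log_\Delta n)$. We then show that general graphs have the same threshold as trees, up to a factor $O(\log\Delta)$. For $q\le c/(\sqrt\Delta\log\Delta)$, *every* graph can be searched with $O(\sqrt\Delta\log^3 n)$ expected queries. For $q\le c/\Delta^{18}$, which includes bounded-degree graphs with a small constant fault probability, the optimal $O(\log n)$ queries suffice.

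Our main tool for general graphs is a local search that needs no map and finds a treasure at distance $D$ after visiting $O(\sqrt\Delta\,D)$ vertices in expectation.

## 1 Introduction

Binary search extends naturally from sorted arrays to graphs. A query to a vertex either finds the treasure there or returns an edge on a shortest path towards it. About $\log n$ queries suffice in every graph, and $O(\log n)$ suffice when each answer is independently wrong with a constant probability below $1/2$ [6]. That result depends on the possibility of asking a doubtful vertex again.

In the model of *permanently noisy advice* [1, 2, 3], the errors are attached to the vertices, like corrupted entries in routing tables. Each vertex is faulty with probability $q$. A faulty vertex chooses a uniformly random neighbor once, and returns it every time it is queried. A wrong answer can therefore be exposed only by other vertices, and the number of vertices that might have to be consulted grows exponentially with the distance.

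This produces a phase transition. On trees of maximum degree $\Delta$, the expected number of queries is polylogarithmic in $n$ below a threshold $q\approx1/\sqrt\Delta$, and polynomial above it. The known bounds below the threshold do not match even for binary trees (see Table 1), and the algorithms rely on paths being unique. Boczkowski, Korman and Rodeh [3] left two questions open:

> *What is the query complexity of searching a tree with permanently noisy advice? Can general graphs be searched efficiently?*

We answer both:

> *Below the threshold, the query complexity of **trees** is $\Theta(\log n+q\Delta\log_\Delta n)$. **Every graph** can be searched with $O(\sqrt\Delta\log^3 n)$ expected queries if $q\le c/(\sqrt\Delta\log\Delta)$, and with $O(\log n)$ expected queries if $q\le c/\Delta^{18}$.*

Here $c>0$ is an absolute constant, and all our algorithms are deterministic. For large $\Delta$, the result on trees holds up to $q=(1-\varepsilon)/\sqrt\Delta$.

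Our bounds for general graphs are not tight in every regime. We do not know whether the factor $\log\Delta$ in the condition on $q$ is necessary, or whether a single factor $\log n$ suffices throughout that range.

| | Graphs | Fault probability | Expected queries | Reference |
|---|---|---|---|---|
| Upper | trees | below the threshold | $O(\sqrt\Delta\log\Delta\log^2 n)$ | [2, 3] |
| Upper | regular trees | sufficiently below the threshold | $O(\sqrt\Delta\log n\log\log n)$ | [2, 3] |
| Upper | trees | $q\le\min\{\frac{1-\varepsilon}{\sqrt\Delta},(\frac{\varepsilon}{120})^2\}$ | $O_\varepsilon(\log n+q\Delta\log_\Delta n)$ | **Theorem 1** |
| Upper | all | $q\le c/(\sqrt\Delta\log\Delta)$ | $O(\sqrt\Delta\log^3 n)$ | **Theorem 3** |
| Upper | all | $q\le c/\Delta^{18}$ | $14\log n+2$ | **Theorem 4** |
| Lower | trees | $q=\Theta(1/\sqrt\Delta)$ | $\Omega(\sqrt\Delta\log_\Delta n)$ | [2, 3] |
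| Lower | trees | above the threshold | polynomial in $n$ | [1, 3] |

*Table 1: Previous bounds for permanently noisy advice, and our results.*

### 1.1 Main Intuition and Techniques

**Trees.** We fix a recursive decomposition of the tree into cells, each with at most two leaving edges, and always split the most promising cell. When we split a cell we also query its entry vertices. These have never been queried before, so a wrong cell is contradicted by new evidence each time the algorithm goes deeper into it. Favoring large subcells saves a further factor $\log\Delta$.

**Local search.** In a tree, the sound advice on a wrong branch points backwards. In a general graph, a wrong branch may lead to the treasure along another route, or into faults that the algorithm has already met. There is then no single correct path to compare the algorithm with.

We compare it instead with the *visited vertex closest to the treasure*, beyond which all advice is still unread. A potential function measures how much must be explored before the algorithm gets past this vertex. Two vertices that point at each other prove that one of them is faulty. Searching more aggressively around such pairs lets us tolerate $q$ close to $1/\sqrt\Delta$.

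**From local search to binary search.** A local search from a median of the remaining candidates can rule out a constant fraction of them. However, the median depends on earlier answers, so the advice around it may be biased towards faults. We therefore stop a search as soon as it meets a vertex queried before its start, and resume the older search that queried this vertex. No search ever uses advice that influenced its starting point.

### 1.2 Related works

Searching trees by vertex queries was studied by Onak and Parys [11]. Emamjomeh-Zadeh, Kempe and Singhal [6] extended it to graphs by querying medians. Lemma 1 below is a variant of their halving argument. Combining medians with multiplicative weights is the standard way to handle independent errors [5, 6].

On a line, Feige, Raghavan, Peleg and Upfal [7] handle independent errors by repeatedly testing both ends of the current interval. Persistent comparison errors were studied by Braverman and Mossel [4]. In that model, Geissmann, Leucci, Liu and Penna [8] obtain an $O(\log n)$-time approximate binary search using pointers that move outwards, so that a repeated test reads new comparisons. We use boundary tests on new vertices in Section 3, and their outward-moving pointers in Section 6.

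For permanently noisy advice, Boczkowski, Feige, Korman and Rodeh [1] show that, below the threshold, an agent walking on a tree reaches a treasure at depth $D$ in $O(\sqrt\Delta D)$ expected moves. Their query algorithms [2] combine separators with local exploration. Hanusse, Kranakis and Krizanc [9] consider an agent in a network with a bounded number of adversarial liars.

Best-first search with likelihood weights, which is also used in [1], goes back to the stack algorithm for sequential decoding [10]. Lemma 2 is the usual Bhattacharyya-type estimate from that area.

### 1.3 Paper Organization

Section 2 fixes the model, and Section 3 treats trees. Section 4 presents the local search, which Section 5 turns into an algorithm for general graphs. Section 6 gives the optimal bound for small $q$. The short lower-bound argument is in the appendix.

## 2 Preliminaries

Let $G=(V,E)$ be a connected, undirected, unweighted graph with $n\ge2$ vertices and degrees at most $\Delta$, where $\Delta\ge2$. We write $d(u,v)$ for the distance in $G$, and $\log$ for the binary logarithm.

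An adversary chooses the treasure $\tau\in V$. The *level* of a vertex $v$ is $\ell(v)=d(v,\tau)$. For each $v\ne\tau$, the adversary also chooses a neighbor $\mathrm{next}(v)$ of level $\ell(v)-1$. Afterwards, independently, each $v\neq\tau$ becomes *faulty* with probability $q>0$, and is *sound* otherwise. The *advice* $a(v)$ equals $\mathrm{next}(v)$ if $v$ is sound, and is a uniformly random neighbor of $v$ if $v$ is faulty.

The algorithm knows $G$ and $q$. A query to $v\ne\tau$ returns $a(v)$, and a query to $\tau$ ends the search. Since answers can be stored, we count distinct queries. The *history* of an execution consists of the queried vertices, their advice, and their fault status. The fault status is used only in the analysis.

**Observation 1.** *Conditioned on the history, the faults and advice of the unqueried vertices have their original distribution.*

A step from $v$ to $u$ along a path is a *deviation* if $u\ne a(v)$. Given weights $\mu:V\to\mathbb R_{\ge0}$, a *median* is a vertex $z$ minimizing $\sum_u\mu(u)d(u,z)$. For $e\ne z$, let
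$$S(z,e)=\{u\in V:\ d(u,z)-d(u,e)\ge d(z,e)/4\}.$$

**Lemma 1.** *If $z$ is a median and $e\ne z$, then $\mu(S(z,e))\le\frac45\mu(V)$.*

*Proof.* Write $S=S(z,e)$. By the choice of $z$ and the triangle inequality,
$$0\le\sum_u\mu(u)\big(d(u,e)-d(u,z)\big)\le d(z,e)\big(\mu(V\setminus S)-\mu(S)/4\big).\qquad\square$$

## 3 Optimal Search in Trees

In this section $G$ is a tree, $0<\varepsilon<1$, and
$$q\le\min\{(1-\varepsilon)/\sqrt\Delta,\ (\varepsilon/120)^2\}.\tag{1}$$
For fixed $\varepsilon$ and large $\Delta$, the first bound implies the second. For every $\Delta$, the choice $\varepsilon=1/2$ covers all $q\le c/\sqrt\Delta$.

### 3.1 The algorithm

A *cell* is a connected set $C$ of vertices with at most two leaving edges. The endpoints in $C$ of these edges are its *entries*. The *junction* of three vertices is the unique vertex lying on all three paths between them. We fix a set $X(C)\subseteq C$ of at most four vertices, consisting of:

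- the entries of $C$;
- a centroid of $C$, that is, a vertex whose removal from $C$ leaves components of size at most $|C|/2$;
- the junction of the centroid and the entries, if there are two entries.

The *pieces* of $C$ are the components of $C\setminus X(C)$. All outside neighbors of a piece lie in $X(C)$. If a piece had three such neighbors, it would contain their junction, which is impossible because $X(C)$ is closed under taking junctions. Hence every piece is a cell.

A piece with two outside neighbors is a *middle piece*. There are at most three of them, as $G$ has no cycles. A piece with one outside neighbor $x$ is a *side piece* with *host* $x$. It is an entire component of $G-x$.

Order the side pieces of each host by non-increasing size, and let $j(P)\ge1$ be the position of $P$ in this order. For a middle piece let $j(P)=1$. In both cases $|P|\le|C|/j(P)$. Define
$$\sigma(P)=\begin{cases}1&\text{if $P$ is a middle piece,}\\[2pt] \dfrac1{\sqrt{\deg x}}+\dfrac{\varepsilon}{4\sqrt{j(P)}}&\text{if $P$ is a side piece with host $x$.}\end{cases}$$
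Since $\sum_{j\le k}j^{-1/2}\le2\sqrt k$, we have
$$\sum_{P\text{ with host }x}\sigma(P)\le(1+\varepsilon/2)\sqrt{\deg x}.\tag{2}$$

The algorithm `TreeSearch` maintains a partition of the unqueried vertices into *active* cells, each with a weight. Initially the only active cell is $V$, with $w(V)=1$. It repeats the following until the treasure is found:

1. Select an active cell $C$ of maximum weight, and query $X(C)$.
2. Replace $C$ by its pieces, giving each piece $P$ the weight $\sigma(P)w(C)$.
3. For each $x\in X(C)$, consider the component of $G-x$ that contains $a(x)$. Multiply the weight of every active cell in this component by $\sqrt{\deg(x)/q}$.

### 3.2 Analysis

Let $C^*$ denote the active cell that currently contains $\tau$. The *ratio* of another active cell $C$ is $w(C)/w(C^*)$, and $Y$ is the sum of all these ratios. Initially $Y=0$, and we also set $Y=0$ when the search ends. Put
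$$b_x=2\sqrt{q/\deg x}+q,\qquad \beta=2\sqrt q+q\sqrt\Delta .$$
By (1), we have $b_x\le3\sqrt q\le1$ and $b_x\sqrt{\deg x}\le\beta\le1$.

**Lemma 2.** *In Step 3, the vertices $x\in X(C)$ multiply the ratio of a cell $P$ by independent factors. The factor of $x$ has expectation at most $b_x$ if $x$ separates $P$ from $\tau$, and it equals $1$ otherwise.*

*Proof.* Independence follows from Observation 1. If $x$ does not separate $P$ from $\tau$, then it scales $w(P)$ and $w(C^*)$ equally. Otherwise, let $\Lambda=\sqrt{\deg(x)/q}$. The factor is $1/\Lambda$ if $x$ points towards $\tau$, it is $\Lambda$ if $x$ points towards $P$, and it is $1$ in the remaining cases. Its expectation is at most $1/\Lambda+q\Lambda/\deg x+q=b_x$. $\square$

We call an iteration *right* if the selected cell contains $\tau$, and *wrong* otherwise. The expectations in the next two lemmas are conditioned on the history before the iteration.

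**Lemma 3.** *A wrong iteration decreases $Y$ by at least $\varepsilon/4$ in expectation.*

*Proof.* The selected cell $C$ has some ratio $t\ge1$. By Lemma 2, the ratios of the other cells do not increase in expectation.

Some entry $x_0$ of $C$ separates all pieces of $C$ from $\tau$. Each side piece is also separated from $\tau$ by its host. Using (2), we bound the expected total ratio of the pieces in three groups:

- The side pieces with host $x_0$ contribute at most $(1+\varepsilon/2)\beta t\le(1-\varepsilon/2+3\sqrt q)t$.
- The side pieces of the at most three other hosts contribute at most $3\cdot\frac32\beta\cdot b_{x_0}t\le14\sqrt q\,t$.
- The middle pieces contribute at most $3b_{x_0}t\le9\sqrt q\,t$.

The sum is at most $(1-\varepsilon/2+26\sqrt q)t\le t-\varepsilon/4$. $\square$

**Lemma 4.** *A right iteration that leaves $\tau$ in a piece $P^*$ increases $Y$ by at most $36\beta\sqrt{j(P^*)}/\varepsilon$ in expectation.*

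*Proof.* Step 2 divides the ratio of each unselected cell by $\sigma(P^*)$. If $P^*$ is a middle piece, this has no effect. If $P^*$ is a side piece, then its host $x$ separates $\tau$ from every other cell, and $b_x/\sigma(P^*)\le b_x\sqrt{\deg x}\le1$. So these ratios do not increase in expectation.

Now consider the new pieces other than $P^*$. Each side piece is separated from $\tau$ by its host, and each middle piece by some vertex of $X(C)$. By (2), their expected total ratio is at most $(4\cdot\frac32\beta+3\beta)/\sigma(P^*)$. The claim follows from $\sigma(P^*)\ge\varepsilon/(4\sqrt{j(P^*)})$. $\square$

**Theorem 1.** *Under condition (1), `TreeSearch` finds the treasure in any tree with $O\big(\varepsilon^{-2}(\log n+q\Delta\log_\Delta n)\big)$ expected queries. Conversely, for all $q$ and $3\le\Delta\le n$, there is a tree with at most $n$ vertices and degrees at most $\Delta$ on which every randomized algorithm needs $\Omega(\log n+q\Delta\log_\Delta n)$ expected queries.*

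*Proof.* The sequence of cells containing $\tau$ does not depend on the advice. Let it be $V,P_1,\dots,P_m$, and put $j_i=j(P_i)$. Then $m\le\log n$, $\prod_i j_i\le n$, and $1\le j_i\le\Delta$. Since $\sqrt j$ is a convex function of $\log j$, we have $\sqrt{j_i}\le1+\sqrt\Delta\log_\Delta j_i$. Hence
$$\sum_i\sqrt{j_i}\le\log n+\sqrt\Delta\log_\Delta n.$$

There are $m+1$ right iterations. As $Y$ starts and ends at $0$, Lemmas 3 and 4 bound the expected number of wrong iterations by $144\,\varepsilon^{-2}\beta\sum_i\sqrt{j_i}$. Each iteration makes at most four queries. The upper bound now follows from $\beta\le1$ and $\beta\sqrt\Delta=2\sqrt{q\Delta}+q\Delta\le1+2q\Delta$.

The lower bound is proved in the appendix. $\square$

## 4 Noisy Local Search

From now on $G$ is arbitrary. In Sections 4 and 5 we assume that $\Delta$ exceeds a sufficiently large absolute constant, and that
$$\eta=\frac1{20\log\Delta},\qquad q\le\frac{\eta}{10\sqrt\Delta}.\tag{3}$$
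Since $\Delta$ is only an upper bound on the degrees, this covers $q\le c/(\sqrt\Delta\log\Delta)$ for all $\Delta\ge2$, with a suitable $c$.

### 4.1 The algorithm

An *offer* is a pair $(u,w)$ consisting of a vertex and a positive weight. It is *open* as long as $u$ has not been visited.

The algorithm `Explore`$(s)$ starts with the single offer $(s,1)$. In each step it selects a heaviest open offer $(v,w)$, breaking ties by a fixed rule. It then *visits* $v$, that is, it queries $v$ and sets $w(v)=w$. If $v\ne\tau$, the following offers are made:

1. The vertex $v$ makes the *forward* offer $(a(v),\,2w(v))$.
2. The vertex $v$ makes a *light* offer $(u,\,\eta\,w(v)/\deg v)$ for each of its neighbors $u$.
3. Let $v'$ be the vertex visited in the previous step, if any. If $a(v')=v$ and $a(v)=v'$, then $v'$ makes a *heavy* offer $(u,\,w(v')/\sqrt\Delta)$ for each of its neighbors $u$.

The *parent* of a visited vertex is the maker of the offer through which it was selected. This defines an *exploration tree* rooted at $s$.

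**Observation 2.** *If $a(v)$ is unvisited when $v$ is visited, then $a(v)$ is visited next, with weight $2w(v)$.*

Indeed, all other open offers weigh at most $w(v)$. For the new heavy offers this holds because, by induction, $w(v)=2w(v')$.

### 4.2 Analysis

Let $D=\ell(s)$. For $0\le i\le D$, the *record* $\rho_i$ is the first visited vertex of level $D-i$. No level can be skipped, so $\rho_0=s,\rho_1,\dots,\rho_D=\tau$ are visited in this order. For $i<D$, *stage* $i$ begins with the visit to $\rho_i$ and ends just before the visit to $\rho_{i+1}$.

We split stage $i$ into an *opening* of at most three visits and a *remainder*. Write $\rho=\rho_i$ and $x=a(\rho)$. If $\rho$ is sound, the opening is just the visit to $\rho$. If $\rho$ is faulty, the first applicable case below defines the opening and says whether it is *easy* or *hard*. Observation 2 guarantees that the listed visits are consecutive.

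- If $x$ has already been visited, the opening is $\rho$, and it is hard.
- If $\ell(x)<\ell(\rho)$, the opening is $\rho$, and it is easy.
- If $x$ is faulty, the opening is $\rho,x$, and it is hard.
- If $y=a(x)$ equals $\rho$ or has level below $\ell(\rho)$, the opening is $\rho,x$, and it is easy.
- Otherwise $\ell(y)=\ell(\rho)$ and $y\neq\rho$, so $y$ is unvisited. The opening is $\rho,x,y$. It is hard if $y$ is faulty, and easy if $y$ is sound.

Let $k_i$ be the number of neighbors of $\rho_i$ visited before $\rho_i$. Conditioned on the history before the stage,
$$\Pr(\text{easy})\le q,\qquad\Pr(\text{hard})\le q\Big(\frac{k_i}{\deg\rho_i}+2q\Big).\tag{4}$$

The *threshold* of the stage is $\theta_i=\xi_i\,w(\rho_i)$, where
$$\xi_i=\begin{cases}2&\text{if $\rho_i$ is sound,}\\ 1/\sqrt\Delta&\text{if the opening is easy,}\\ \eta/\deg\rho_i&\text{if the opening is hard.}\end{cases}$$

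**Lemma 5.** *Every vertex visited after $\rho_i$, up to and including $\rho_{i+1}$, has weight at least $\theta_i$.*

*Proof.* Within the opening, the weights double. At its end there is an offer of weight at least $\theta_i$ for a vertex of level $\ell(\rho_i)-1$. If the opening is hard, we take the light offer of $\rho_i$ for $\mathrm{next}(\rho_i)$. If it is easy with $y=\rho_i$, we take the heavy offer for that vertex. In all other cases we take the forward offer of the last vertex of the opening. This offer stays open until $\rho_{i+1}$ is selected. $\square$

We now define the potential of stage $i$. Let
$$K=\frac2{1-5\eta}\le3,\qquad p=1+20\eta=1+\frac1{\log\Delta},\qquad f(t)=\min\{t,t^p\}.$$
If the last visited vertex $v$ is faulty and $a(v)$ is unvisited, we call *reserved* the heavy offers that $v$ might make in the next step. In that step they are either made or dropped. Define
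$$\Psi=\sum_{(u,w)\text{ open or reserved}} f(w/\theta_i)\,K^{\ell(u)-\ell(\rho_i)}.$$
Let $\Psi_i$ and $\Psi_i'$ be its values at the end of the opening and at the end of the stage, respectively. Let $r_i$ be the expected number of visits in the remainder.

**Lemma 6.** *We have $\mathbb E[\Psi_i']\le\mathbb E[\Psi_i]-\eta r_i$. Moreover, $\mathbb E[k_{i+1}]\le5$ and $\mathbb E[k_{i+1}\Psi_i']\le5\,\mathbb E[\Psi_i]$.*

*Proof.* Consider a visit to a vertex $v$ in the remainder, and condition on the history before it. By Lemma 5, the selected offer contributes
$$t=\frac{w(v)}{\theta_i}K^{\ell(v)-\ell(\rho_i)}\ge1$$
to $\Psi$, and this term disappears. We bound the new terms using the fact that $f$ never exceeds its argument.

If $v$ is sound, its forward offer goes down one level. Its forward and light offers then contribute at most $(2/K+\eta K)t\le(1-2\eta)t$. Any heavy offers made in this step were already reserved, since two sound vertices cannot point at each other.

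If $v$ is faulty, we count its forward, light and reserved offers, and the heavy offers of the previous vertex. They contribute at most
$$\big(2K+\eta K+K\sqrt\Delta+K^2\sqrt\Delta/2\big)t\le8\sqrt\Delta\,t.$$

Let $\Psi^+$ be the potential after the visit. Since $8q\sqrt\Delta\le\eta$ and $1\le t\le\Psi$,
$$\mathbb E[\Psi^+]\le\Psi-\eta,\qquad \mathbb E[\Psi^+\mathbf 1_{v\text{ faulty}}]\le\eta\Psi.\tag{5}$$
Summing the first inequality over the remainder proves the first claim.

Let $N$ be the number of faulty vertices of level $\ell(\rho_i)$ visited in the remainder. By Observation 2, a visit to a sound vertex of this level ends the stage. All previously visited neighbors of $\rho_{i+1}$ lie on this level, so $k_{i+1}\le N+4$.

The event $N\ge m$ requires that the first $m$ vertices of this level visited in the remainder are all faulty. It therefore has probability at most $q^m$. Applying the second inequality of (5) at these $m$ visits, and the first inequality at all other visits, gives
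$$\mathbb E[\Psi_i'\mathbf 1_{N\ge m}]\le\eta^m\,\mathbb E[\Psi_i].$$
Summing over $m\ge1$ yields $\mathbb E[N]\le1$ and $\mathbb E[N\Psi_i']\le\mathbb E[\Psi_i]$, which imply the other two claims. $\square$

**Lemma 7.** *Put $\Psi_{-1}'=0$. Conditioned on the history before stage $i$,*
$$\mathbb E[\Psi_i]\le\big(1-4\eta+k_i/\sqrt\Delta\big)\Psi_{i-1}'+O(\eta\sqrt\Delta+k_i).$$

*Proof.* Let $W=w(\rho_i)$. We first treat the offers $(u,w)$ counted in $\Psi'_{i-1}$. Each has $w\le W$, by the selection rule and, for reserved offers, by Observation 2. Also $\theta_{i-1}\le W$ by Lemma 5. Therefore
$$f(w/\theta_i)\le\xi_i^{-p}(w/W)^p=\xi_i^{-p}f(w/W)\le\xi_i^{-p}f(w/\theta_{i-1}).$$
The record level has dropped by one, so these offers contribute at most $K\xi_i^{-p}\Psi'_{i-1}$ to $\Psi_i$.

We have $\Delta^{p/2}=\sqrt{2\Delta}$ and, for large $\Delta$, $(\Delta/\eta)^{p-1}\le3$. By (3) and (4),
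$$\mathbb E[\xi_i^{-p}]\le2^{-p}+q\sqrt{2\Delta}+\frac{3qk_i}\eta+\frac{6q^2\Delta}\eta\le2^{-p}+\frac\eta3+\frac{k_i}{3\sqrt\Delta}.$$
Furthermore,
$$K2^{-p}=\frac{2^{-20\eta}}{1-5\eta}\le\frac{1-10\eta}{1-5\eta}\le1-5\eta.$$
Together these give $K\,\mathbb E[\xi_i^{-p}]\le1-4\eta+k_i/\sqrt\Delta$.

It remains to count the offers that first appear during the opening. Their levels are at most $\ell(\rho_i)+2$. Their total weight is at most $3W$ if $\rho_i$ is sound, and $O(\sqrt\Delta\,W)$ otherwise. By (4), their expected contribution is at most
$$O(1)+O(\sqrt\Delta)\Big(q\sqrt\Delta+\frac{qk_i}\eta+\frac{2q^2\Delta}\eta\Big)=O(\eta\sqrt\Delta+k_i).\qquad\square$$

**Theorem 2.** *Assume (3). For every $s$ and $1\le m\le\ell(s)$, the expected number of visits in the first $m$ stages of `Explore`$(s)$ is $O(\sqrt\Delta\,m)$. In particular, a treasure at distance $D\geq1$ is found with $O(\sqrt\Delta\,D)$ expected queries.*

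*Proof.* Let $\psi_i=\mathbb E[\Psi_i]$. Lemma 7 gives $\psi_0=O(\eta\sqrt\Delta)$. Since $5/\sqrt\Delta\le4\eta$ for large $\Delta$, Lemmas 6 and 7 give
$$\psi_{i+1}\le(1-4\eta)(\psi_i-\eta r_i)+\frac{5\psi_i}{\sqrt\Delta}+O(\eta\sqrt\Delta)\le\psi_i-\frac{\eta r_i}2+O(\eta\sqrt\Delta).$$
Summing over $i<m-1$ and using $\eta r_{m-1}\le\psi_{m-1}$, we obtain $\sum_{i<m}r_i=O(\sqrt\Delta\,m)$. The openings add at most $3m$ visits. $\square$

### 4.3 Recognizing progress

The algorithm cannot observe levels, but it can compute distances in $G$. The next lemma shows that whenever `Explore` moves far, it also gets closer to the treasure. Let $R=100\lceil\log n\rceil$.

**Lemma 8.** *With probability at least $1-1/n$, the following holds for all $s\in V$ simultaneously. If `Explore`$(s)$ visits $x$ no later than $y$, then*
$$\ell(x)-\ell(y)\ge d(x,y)/2-4R.$$

*Proof.* We define two likely events, and then show that they imply the claim.

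*The first event.* For a fixed $s$, let $\zeta_i=2$ if $\rho_i$ is sound, and $\zeta_i=\eta/\Delta$ otherwise. Then $\zeta_i\le\xi_i$, and the $\zeta_i$ are independent by Observation 1. For large $\Delta$,
$$\mathbb E[\zeta_i^{-1/4}]\le2^{-1/4}+q(\Delta/\eta)^{1/4}\le0.9.$$
Put $Z_j=\prod_{i<j}\zeta_i$. The first event is that, for all $s$ and all $0\le i\le j\le\ell(s)$,
$$Z_j/Z_i>2^{(j-i-R)/4}.\tag{6}$$
By Markov's inequality, each of these inequalities fails with probability at most $0.9^{j-i}\,2^{(j-i-R)/16}\le n^{-6}$. So the event fails with probability at most $n^{-3}$.

*The second event.* Consider simple paths $v_0,\dots,v_m$ with $\tau\notin\{v_0,\dots,v_{m-1}\}$. Call such a path *plausible* if it has at most $m/8$ deviations, and the degrees of the vertices at which it deviates have product at most $16^m$. The second event is that every plausible path of length $m\ge R$ has at most $m/8$ faulty vertices among $v_0,\dots,v_{m-1}$.

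To bound its failure probability, fix $v_0$ and $m$. Consider a random walk from $v_0$ that follows the advice with probability $1/2$ and otherwise moves to a uniformly random neighbor, stopping at $\tau$. Given the advice, it traces any particular plausible path with probability at least $32^{-m}$. By Observation 1, the probability that its first $m$ positions are distinct and include more than $m/8$ faulty vertices is at most $2^mq^{m/8}$.

So a violating path of length $m$ from $v_0$ exists with probability at most $(64q^{1/8})^m$, which is at most $2^{-m}$ for large $\Delta$. The second event thus fails with probability at most $n2^{1-R}$, and both events hold with probability at least $1-1/n$.

*Anchors.* Assume both events, and fix $s$. An index $j\le\ell(s)$ is a *cut* if $Z_{j'}>Z_j$ for all $j<j'\le\ell(s)$. The *anchors* are $\rho_0$ and the records whose index is a cut. For any $i$, the last minimizer of $Z$ on $[i,\ell(s)]$ is a cut, and by (6) it is smaller than $i+R$. Hence the levels of consecutive anchors differ by at most $R$.

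Let $\rho=\rho_j$ be an anchor, and let $y$ be visited after it. By Lemma 5, $w(y)\ge w(\rho)Z_{j'}/Z_j$ for some $j'>j$. Thus $w(y)\ge2^{-R}w(\rho)$, and $w(y)>w(\rho)$ if $j$ is a cut. From the visit to $\rho$ onwards, every open offer made by an earlier vertex weighs at most $w(\rho)$. It follows that every vertex visited after an anchor is its descendant in the exploration tree.

Let $m$ be the length of the tree path from $\rho$ to $y$, and suppose $m\ge R$. Each forward edge of this path doubles the weight. Each other edge, leaving a vertex $v$, multiplies the weight by at most $\min\{2^{-16},(\deg v)^{-1/2}\}$, for large $\Delta$. Since $w(y)\ge2^{-m}w(\rho)$, the factors of these other edges have product at least $4^{-m}$. The path is therefore plausible, and at least $3m/4$ of its steps follow sound advice. Consequently
$$\ell(\rho)-\ell(y)\ge m/2\qquad\text{whenever } m\ge R.\tag{7}$$
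For arbitrary $m$, it follows that $\ell(\rho)-\ell(y)\ge m/2-3R/2$.

*Conclusion.* Given $x$ and $y$, let $\rho$ be the last anchor visited no later than $x$. Then $\ell(x)\ge\ell(\rho)-R$, so (7), applied to $x$, gives $d(\rho,x)\le2R$. If $m$ is the length of the tree path from $\rho$ to $y$, then $d(x,y)\le m+2R$. Hence
$$\ell(x)-\ell(y)\ge m/2-5R/2\ge d(x,y)/2-4R.\qquad\square$$

## 5 Searching General Graphs

### 5.1 The algorithm

Let $L=48R$ and $T=\lceil\log_{5/4}n\rceil+1$. The algorithm `RelaySearch` runs for at most $T$ rounds. In round $t$ it creates a search $E_t$, which is an execution of `Explore` that can be paused and resumed. Each search has its own offers and its own set of visited vertices. The whole algorithm stops as soon as any search finds the treasure.

Let $Q_t$ be the set of vertices queried before round $t$. The search $E_t$ *retires* permanently when it selects a vertex $y\in Q_t$. We call $y$ its *hand-over vertex*. Its *successor* is the search that first queried $y$, which has a smaller index. Following successors from any search, we eventually reach one that has not retired, which we call its *leader*. A search that has not retired is its own leader.

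The *position* of a search is the last vertex it selected, or its source if it has not yet started. In a *stride*, a search runs until it retires or until it visits a vertex at distance at least $L$ from its position at the beginning of the stride. The stride is *complete* if the search did not retire.

The algorithm keeps a set $U$ of candidates, initially $V$. Round $t$ proceeds as follows:

1. Let $z_t$ be a median for the uniform weights on $U$, and create $E_t=$ `Explore`$(z_t)$. Set a counter to $1$.
2. While the counter is positive, let the leader of $E_t$ make a stride. Decrease the counter by one if the stride is complete, and increase it by one otherwise.
3. Let $e_t$ be the position of the leader of $E_t$. If $e_t\neq z_t$, replace $U$ by $U\cap S(z_t,e_t)$.

If $U$ becomes empty, or all $T$ rounds end without finding the treasure, the algorithm queries every remaining vertex.

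### 5.2 Analysis

**Lemma 9.** *Suppose the event of Lemma 8 holds. If round $t$ ends without finding the treasure, then $e_t\ne z_t$ and $\tau\in S(z_t,e_t)$.*

*Proof.* At the end of the round, we define a *route* from $z_t$ to $e_t$. It follows the sequence of vertices selected by $E_t$ up to its hand-over vertex. From that vertex it follows the sequence of the successor of $E_t$, and so on, until it reaches $e_t$ in the sequence of the leader. Let $h$ be the number of hand-overs on the route, and let $g$ be the number of complete strides contained in it.

We claim that $g\ge h+1$. If $h=0$, the round consists of one complete stride. Otherwise, consider any round in which some search on the route retired, and let $E$ be the first search on the route to retire in that round. For the rest of that round, every stride is made by the current leader of $E$. This leader is on the route, because successors never change. The stride also comes after the vertex at which the route enters the leader, because the preceding search on the route has already retired at that vertex.

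The counter was positive just before $E$ retired, and it ends at zero. So, counting from that moment, the round has more complete strides than retirements, and all these strides lie on the route. Summing over all such rounds proves the claim.

Cut the route at its hand-over vertices and at the endpoints of its complete strides. This gives at most $h+2g+1\le3g$ segments, each belonging to a single search. Let $M$ be the sum, over the segments, of the distance between their two endpoints. Then $M\ge gL=48Rg$, and $M\ge d(z_t,e_t)$ by the triangle inequality. Applying Lemma 8 to each segment gives
$$\ell(z_t)-\ell(e_t)\ge M/2-12Rg\ge M/4.$$
This is positive and at least $d(z_t,e_t)/4$, as required. $\square$

**Lemma 10.** *The expected total number of queries made by the searches is $O(\sqrt\Delta\,T^2L)$.*

*Proof.* There are at most $T$ retirements, and hence at most $2T$ complete strides. So each search makes at most $2T+1$ strides. During a stride, the lowest level visited by the search decreases by at most $L$. Thus $E_t$ never runs beyond the first $(2T+1)L$ stages of `Explore`$(z_t)$, apart from one further visit.

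Condition on the history before round $t$, which fixes $z_t$ and $Q_t$. Form a new instance by independently resampling the faults and advice on $Q_t$. By Observation 1, this instance has the original distribution. Until it retires, $E_t$ reads no advice in $Q_t$, so it behaves exactly like `Explore`$(z_t)$ in the new instance. This holds regardless of when it is paused and resumed. By Theorem 2, it makes $O(\sqrt\Delta\,TL)$ expected queries. Summing over $t$ completes the proof. $\square$

**Theorem 3.** *There is an absolute constant $c>0$ such that, for $q\le c/(\sqrt\Delta\log\Delta)$, `RelaySearch` finds the treasure in any graph with $O(\sqrt\Delta\log^3 n)$ expected queries.*

*Proof.* Suppose the event of Lemma 8 holds. By Lemmas 1 and 9, each round that does not find the treasure keeps $\tau$ in $U$ and reduces $|U|$ to at most $4/5$ of its previous value. Since $n(4/5)^T<1$, some round finds the treasure.

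The final exhaustive search therefore takes place with probability at most $1/n$, and it adds at most one to the expected number of queries. The claim follows from Lemma 10, as $T$ and $L$ are both $O(\log n)$. $\square$

## 6 Optimal Search for Small Fault Probabilities

We now assume that $q\le(30\Delta^3)^{-6}$. In this range, dense clusters of faults are so rare that we can afford to pay for every cluster the algorithm comes near.

### 6.1 The algorithm

For each vertex $z$, fix a list of all vertices in order of non-decreasing distance from $z$. Each list has a pointer, initially placed before its first element. As in [8], the pointers only move outwards.

The algorithm `BallSearch` starts with weights $\mu\equiv1$ and repeats the following round:

1. Let $z$ be a median for $\mu$. Advance the pointer of $z$ by one position, and query the vertex there. Stop if it is the treasure.
2. Let $r\ge1$ be the largest integer such that this pointer has reached all vertices at distance less than $r$ from $z$. Among the shortest paths from $z$ to vertices at distance $r$, choose one with the fewest deviations. Let $e$ be its last vertex.
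3. Halve $\mu(u)$ for every $u\notin S(z,e)$.

In Step 2 all the required advice is known. Also $\ell(z)\ge r$, since the treasure has not been found.

### 6.2 Analysis

Call a pair $(z,r)$ *dirty* if some simple path with $r$ vertices, starting at $z$, contains more than $r/6$ faulty vertices. A round is *bad* if it reaches Step 2 with a dirty pair. Let $\mathcal T$ be the number of rounds and $\mathcal B$ the number of bad rounds. Each pointer advances at most $n$ times, so $\mathcal T\le n^2$.

**Lemma 11.** *In every execution, $\mathcal T\le1+7\log n+7\mathcal B$.*

*Proof.* Consider a round that reaches Step 2 and is not bad. Following $\mathrm{next}$ for $r$ steps from $z$ gives a shortest path with at most $r/6$ deviations. So the chosen path has at most $r/6$ deviations, and at most $r/6$ of its steps leave a faulty vertex. At least $2r/3$ of its steps then follow sound advice. This gives $\ell(z)-\ell(e)\ge r/3$, and hence $\tau\in S(z,e)$.

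It follows that $\mu(\tau)\ge2^{-\mathcal B}$ at the end. By Lemma 1, each execution of Step 3 multiplies $\mu(V)$ by at most $9/10$. Thus $2^{-\mathcal B}\le n(9/10)^{\mathcal T-1}$, and the claim follows from $\log(10/9)>1/7$. $\square$

**Lemma 12.** $\mathbb E[\mathcal B]\le\mathbb E[\mathcal T]/14$.

*Proof.* A ball of radius $r$ has at most $2\Delta^r$ vertices, so a given pair $(z,r)$ is used in at most $2\Delta^r$ rounds. If the pair is dirty, we charge $2\Delta^r$ to the first round, if any, that queries a vertex within distance $r-1$ of $z$. A pair can be used only after $z$ has been queried, so the total charge is at least $\mathcal B$.

Condition on the history before a round. It determines the vertex that the round queries. For each $r$, it also determines the centers $z$ whose ball of radius $r-1$ is now touched for the first time, and there are at most $2\Delta^{r-1}$ of them.

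Whether $(z,r)$ is dirty depends only on the faults in that ball. By Observation 1 and a union bound, it is dirty with conditional probability at most $\Delta^{r-1}2^rq^{r/6}$. The expected charge of the round is therefore at most
$$\sum_{r\ge1}2\Delta^{r-1}\cdot2\Delta^r\cdot\Delta^{r-1}2^rq^{r/6}\le\sum_{r\ge1}\big(2\Delta^3q^{1/6}\big)^r\le\sum_{r\ge1}15^{-r}=\frac1{14}.$$
Summing over the rounds proves the claim. $\square$

Each round makes at most one query, so Lemmas 11 and 12 give our last result.

**Theorem 4.** *For $q\le(30\Delta^3)^{-6}$, `BallSearch` finds the treasure in any graph with at most $14\log n+2$ expected queries.*

This is optimal up to the constant factor, since a path requires $\Omega(\log n)$ queries even without faults.

## A Omitted Proofs

### Proof of the lower bound in Theorem 1

For $q=\Theta(1/\sqrt\Delta)$ this bound is due to [2, 3]. We include an argument for all $q$ for completeness.

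A path requires $\Omega(\log n)$ expected queries without faults. The same holds with faults, since an algorithm can simulate them. It remains to prove the bound $\Omega(q\Delta\log_\Delta n)$.

Take the complete $(\Delta-1)$-ary tree of height $h=\lfloor\log_\Delta n\rfloor$, which has at most $n$ vertices. Place the treasure at a uniformly random leaf. By averaging, it suffices to consider deterministic algorithms that never repeat a query. Let $v_0,\dots,v_h$ be the path from the root to the treasure.

Fix $i<h$, and condition on the identity of $v_i$ and on $v_i$ being faulty. The index $J$ of the child subtree of $v_i$ that contains the treasure is uniform. The advice outside these subtrees is independent of $J$, and the advice in a subtree without the treasure has a distribution that does not depend on $J$.

We may therefore generate the instance in two steps. First we draw all the advice as if none of these subtrees contained the treasure. Then we choose $J$ and redraw the advice in subtree $J$.

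On the first draw, the algorithm enters the $\Delta-1$ subtrees in an order that is independent of $J$. The real execution is identical until it enters subtree $J$. Before that happens, it enters $(\Delta-2)/2$ wrong subtrees in expectation.

The wrong subtrees for different values of $i$ are disjoint, and each $v_i$ is faulty with probability $q$. So the expected number of queries is at least $hq(\Delta-2)/2=\Omega(q\Delta\log_\Delta n)$. $\square$
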